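\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Li}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\lr}{\mathcal{LR}}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{PRV components of stable multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex simple simply connected group of rank $r$. We determine, in all types and for any number of factors, which PRV components of a tensor product of irreducible $G$-modules have stable multiplicity one. A PRV component comes with a set $\Psi$ of roots. We prove that it has stable multiplicity one if and only if no sum of at most four elements of $\Psi$ vanishes, and that it is cohomological if and only if no sum of at most six does. For two factors, the first condition means that the weights lie on a regular face of the eigencone of dimension at most $2r+1$. The two conditions agree, as Dimitrov and Roth conjectured, exactly in types $A$, $B$, $C$, $D_4$ and $G_2$. In particular, the conjecture fails in type $D_n$ for $n\geq5$, where it was thought to be proved.
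\end{abstract}

\section{Introduction}

Let $G$ be a complex simple simply connected group of rank $r$; for a semisimple group, the questions below are treated one simple factor at a time. Fix a maximal torus $T$ in a Borel subgroup $B$. Let $W$ be the Weyl group and $\Phi\supset\Phi^+$ the sets of roots and of positive roots. We endow $E=X(T)\otimes\QQ$ with an invariant scalar product and often write $\tau(\gamma)$ for $(\tau,\gamma)$. Let $V_\lambda$ be the irreducible module of highest weight $\lambda$. A {\it point} is a family $(\lambda_1,\dots,\lambda_s)$ of $s\geq3$ dominant weights.

\bigskip
{\bf PRV points.}
A point is {\it PRV} if it has a {\it presentation}, that is, a family $\xi=(\xi_1,\dots,\xi_s)$ with $\xi_i\in W\lambda_i$ and $\sum\xi_i=0$. By the theorem of Kumar \cite{Ku} and Mathieu \cite{Ma}, the space $(V_{k\lambda_1}\otimes\cdots\otimes V_{k\lambda_s})^G$ is then non zero for all $k\geq1$. If its dimension is always one, the point has {\it stable multiplicity one}.

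\bigskip
{\bf Cohomological points.}
A point is {\it cohomological} if some cup product of line bundles
$$
\bigotimes_{i<s}{\rm H}^{q_i}(G/B,\Li_i)\longrightarrow
{\rm H}^{q_1+\cdots+q_{s-1}}(G/B,\Li_1\otimes\cdots\otimes\Li_{s-1})
$$
is a non zero map from $\bigotimes_{i<s}V_{\lambda_i}^*$ to $V_{\lambda_s}$. Set $\Phi_w=\Phi^+\cap(-w^{-1}\Phi^+)$. By \cite[Theorem~I]{DR2}, this happens if and only if $\sum w_i^{-1}\lambda_i=0$ for some $w_i\in W$ such that
\begin{equation}\label{eq:part}
\Phi^+=\Phi_{w_1}\sqcup\cdots\sqcup\Phi_{w_s}.
\end{equation}

Dimitrov and Roth \cite{DR1,DR2} showed that cohomological points are PRV of stable multiplicity one, and conjectured the converse. The converse is stated in \cite[Theorem~II(b)]{DR2} when one weight is regular or $G$ is classical, and in \cite[Theorem~1]{Re2} for every $G$. We will see that the statement for classical groups, and hence the general one, has to be corrected.

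\bigskip
{\bf Regular faces.}
Let $\lr(G)$ be the cone generated by the triples whose tensor product has a non zero invariant. A face is {\it regular} if it contains a triple of strictly dominant weights. Such a face has dimension at least $2r$ \cite{Re1}. Francone and Ressayre \cite{FR} proved that the cohomological triples are those lying on a regular face of dimension $2r$.

\bigskip
{\bf The main results.}
One more dimension is enough to obtain an equivalence valid for all groups and all weights.

\begin{theo}\label{th:main}
For a PRV point $(\lambda_1,\lambda_2,\lambda_3)$, the following are equivalent:
\begin{enumerate}
\item it has stable multiplicity one;
\item it lies on a regular face of $\lr(G)$ of dimension at most $2r+1$;
\item $\sum t_iw_i^{-1}\lambda_i=0$, where the $w_i$ satisfy \eqref{eq:part}, two of the $t_i\in W$ are trivial, and the third is trivial or a simple reflection.
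\end{enumerate}
\end{theo}

This rests on a finite test, valid for any $s$. Given a presentation $\xi$, call the numbers $\xi_i(\gamma)$ the {\it coordinates} of $\gamma\in E$, and set
$$
\Psi=\{\gamma\in\Phi\;:\;\gamma\text{ has at least two positive coordinates}\}.
$$
A {\it relation} is a nonempty finite family of elements of $\Psi$, repetitions allowed, with sum zero. The {\it girth} $g=g(\xi)$ is the least length of a relation, and $g=\infty$ if there is none.

\begin{theo}\label{th:girth}
For any presentation of any PRV point, $g\in\{2,3,4,6,\infty\}$. The point has stable multiplicity one if and only if $g\geq6$. It is cohomological if and only if $g=\infty$.
\end{theo}

\begin{theo}\label{th:types}
Fix $s\geq3$. All PRV points of stable multiplicity one are cohomological if and only if $G$ has type $A_n$, $B_n$, $C_n$, $D_4$ or $G_2$. In every type, such a point is cohomological if, for some $i$, the roots orthogonal to $\lambda_i$ include no orthogonal pair.
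\end{theo}

Thus $2r+1$ cannot be replaced by $2r$ in types $D_n$ ($n\geq5$), $E_n$ and $F_4$. For example, for ${\rm Spin}(10)$ the triple
\begin{equation}\label{eq:example}
(2\varpi_1+2\varpi_4,\ \varpi_2+\varpi_3+\varpi_5,\ 3\varpi_5)
\end{equation}
is PRV of stable multiplicity one and is not cohomological. This contradicts \cite[Theorem~1]{Re2}, and the type $D$ cases of \cite[Theorem~II(b)]{DR2} and of the main theorem of \cite{DR3}. We therefore check it directly in Section~\ref{sec:example}.

The reduction to invariants of a Levi subgroup in Section~\ref{sec:git} follows Dimitrov--Roth \cite{DR2}; the closed orbit used there also appears in \cite{Re2}. In \cite{DR3}, they study these invariants for sets of roots which need not be of the form $\Psi$, and find obstructions to their method in types $F_4$ and $E_n$. The new part of our proof is the analysis of relations in Sections~\ref{sec:reduced} and~\ref{sec:six}. Non simply laced groups are treated by folding in Section~\ref{sec:main}.

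\section{GIT and PRV points}\label{sec:git}

\subsection{The slice}

Fix a presentation $\xi$. Let $\Phi_L$ be the set of roots whose coordinates all vanish. It is the root system of a Levi subgroup $L\supset T$, with Weyl group $W_L$. Let $p(\gamma)$ be the number of positive coordinates of $\gamma$, and consider the $L$-module
$$
M=\bigoplus_{\gamma\in\Psi}\lieg_\gamma^{\oplus(p(\gamma)-1)}.
$$

\begin{lemma}\label{lem:slice}
The point has stable multiplicity one if and only if $\CC[M]^L=\CC$. In that case, all its presentations are conjugate under $W$.
\end{lemma}

\begin{proof}
Let $X$ be the product of the closed orbits in the ${\mathbb P}(V_{\lambda_i})$, with its Segre polarization. By the Borel--Weil and Kumar--Mathieu theorems, stable multiplicity one means that $X^{\rm ss}/\!/G$ is a point.

Let $z\in X$ be the line spanned by the tensor product $v$ of extremal vectors of weights $\xi_i$. As $v$ has weight zero, it is orthogonal to $\lieg v$ for a Hermitian form invariant under the compact form of $G$. By \cite{KN}, $z$ is semistable and $Gz$ is closed in $X^{\rm ss}$. The stabilizer of $z$ contains $T$, has root system $\Phi_L$, and meets $N(T)$ in the preimage of $W_L$. So it equals $L$. The weight $-\gamma$ occurs $p(\gamma)$ times in $T_zX$, and once in $T_z(Gz)$ if $\gamma\notin\Phi_L$. Hence the normal space is $M^*$, and Luna's slice theorem \cite{Lu} gives $\dim X^{\rm ss}/\!/G=\dim M^*/\!/L=\dim M/\!/L$.

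If the quotient is a point, $Gz$ is the only closed orbit in $X^{\rm ss}$. Its $T$-fixed points form one $W$-orbit, which gives the last assertion.
\end{proof}

If a root has exactly one negative coordinate, the index of this coordinate is its {\it colour}, and the absolute value is its {\it size}. If $g\geq3$, every element of $\Psi$ has a colour. It also has at least three non zero coordinates, so every relation involves at least three colours.

\begin{lemma}\label{lem:short}
If $g\leq4$, then $\CC[M]^L\neq\CC$.
\end{lemma}

\begin{proof}
We build an invariant on the quotient $\bigoplus_{\Psi}\lieg_\gamma$ of $M$, using the Killing form $K$. If $g=2$, take $K(x,x)$. Otherwise let $x_i$ be the component of colour $i$ of $x$. For a relation of length three with colours $i,j,k$, take $K([x_i,x_j],x_k)$.

Let $g=4$. Number a relation $\beta_1,\dots,\beta_4$ so that $\beta_1+\beta_2$ is a root. Let $e_1,\dots,e_4$ be root vectors and $i,j,k,l$ the colours. No two terms of the same colour add up to a root, for this root would lie in $\Psi$ and give $g\leq3$. So $i\neq j$ and $k\neq l$. Take $K([x_i,x_j],[x_k,x_l])$. It is non zero if the four colours are distinct. If not, we may assume $i=k$ and $j\neq l$. Polarization in $x_i$ gives
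$K([e_1,e_2],[e_3,e_4])+K([e_3,e_2],[e_1,e_4])$. The first term is non zero, and the second equals it because $[e_1,e_3]=0$.
\end{proof}

\subsection{Cohomological points}

\begin{lemma}\label{lem:chambers}
Let $\eta_i\in W\lambda_i$ and $\tau\in E$. Assume that the roots orthogonal to $\tau$ are orthogonal to all the $\eta_i$, and that exactly one $\eta_i(\gamma)$ is negative for each root with $\tau(\gamma)>0$. Then there exist $w,w_i\in W$ such that $w\tau$ is dominant, \eqref{eq:part} holds, and $w\eta_i=w_i^{-1}\lambda_i$.
\end{lemma}

\begin{proof}
Choose a regular $\theta\in E$. Define positive systems lexicographically: $R$ by $(\tau,\theta)$, $R_1$ by $(\eta_1,\tau,-\theta)$, and $R_i$ by $(\eta_i,\tau,\theta)$ for $i>1$. Each root of $R$ is missing from exactly one $R_i$. Define $w$ and $w_i$ by $wR=w_iwR_i=\Phi^+$.
\end{proof}

\begin{lemma}\label{lem:coh}
The point is cohomological if and only if $g=\infty$. It then has stable multiplicity one.
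\end{lemma}

\begin{proof}
If $g=\infty$, then $\CC[M]^T=\CC$, and some $\tau$ is positive on $\Psi$. Average $\tau$ over $W_L$ and add a small general combination of the $\xi_i$. The roots orthogonal to $\tau$ are now those of $\Phi_L$, and Lemma~\ref{lem:chambers} applies with $\eta=\xi$.

Conversely, for a presentation $(w_i^{-1}\lambda_i)$ satisfying \eqref{eq:part}, a positive root has at most one negative coordinate. So $\Psi\subset\Phi^+$ and the girth is infinite. By Lemma~\ref{lem:slice}, every presentation is conjugate to this one.
\end{proof}

\subsection{An example in type $D_5$}\label{sec:example}

In the usual orthonormal basis $(\ep_j)$, the triple \eqref{eq:example} has the presentation
$$
\xi_1=(-3,-1,-1,1,1),\qquad \xi_2=\tfrac12(3,-1,-1,-5,-5),\qquad \xi_3=\tfrac12(3,3,3,3,3).
$$
The set $\Psi$ consists of the six roots
\begin{equation}\label{eq:hexad}
\begin{array}{lll}
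a_1=\ep_1+\ep_2,& a_2=\ep_1+\ep_3,& b=\ep_4+\ep_5,\\
c_0=-\ep_2-\ep_3,& c_1=-\ep_1-\ep_4,& c_2=-\ep_1-\ep_5.
\end{array}
\end{equation}
Their sum is zero and they have no other linear dependence. So $g=6$, and the point is not cohomological.

We have $\Phi_L=\{\pm(\ep_2-\ep_3),\pm(\ep_4-\ep_5)\}$ and $[L,L]={\rm SL}_2\times{\rm SL}_2$. The module $M$ is the sum of the standard modules of the two factors and of the lines $\lieg_b$ and $\lieg_{c_0}$. Since ${\rm SL}_2$ has a dense orbit in $\CC^2$, an invariant depends only on these two lines. Since $b$ and $c_0$ are independent, it is constant. Hence the point has stable multiplicity one.

\section{Reduced relations}\label{sec:reduced}

In this section and the next, $\Phi$ is irreducible and simply laced, with roots of square length $2$. The family $\xi$ is any family in $E$ with sum zero and $g\geq3$. A root is {\it mural} if it has exactly two non zero coordinates. Thus $\Phi$ is the disjoint union of $\Psi$, $-\Psi$, $\Phi_L$ and the mural roots. We write $\equiv$ for congruence modulo $\ZZ\Phi_L$. The following lemma is standard (compare \cite{Ko}).

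\begin{lemma}\label{lem:lift}
If $\beta_1+\cdots+\beta_n\equiv0$ with $\beta_i\in\Phi\setminus\Phi_L$, there are $\beta_i'\in W_L\beta_i$ with sum zero. In particular, congruent roots outside $\Phi_L$ are $W_L$-conjugate.
\end{lemma}

\begin{proof}
Write $\kappa=\sum\beta_i$ as a sum of roots $\omega_j\in\Phi_L$. If $\kappa\neq0$, then $(\kappa,\kappa)>0$, so some $(\beta_i,\omega_j)$ equals $1$. Replace $\beta_i$ by $s_{\omega_j}\beta_i=\beta_i-\omega_j$, delete $\omega_j$, and repeat.
\end{proof}

A relation is {\it reduced} if no proper nonempty subsum is $\equiv0$ and no subsum of at least two terms lies in $\Psi$. A shortest relation is reduced. In a reduced relation of length $n$, a root which is a sum of $k$ terms, with $2\leq k\leq n-2$, is mural.

Assume $n\geq4$. Two terms with product $-1$ form an {\it edge}. Three terms $\gamma,\beta,\gamma'$ form a {\it hook} if $\gamma\beta$ and $\beta\gamma'$ are edges and $(\gamma,\gamma')=0$. We often identify an edge or a hook with its sum. Any non zero subsum has negative product with one of the remaining terms. Hence the graph of edges is connected, and every edge extends to a hook.

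A {\it hexad} is a relation of the form \eqref{eq:hexad}, with $\ep_j$ orthonormal, having the following property. After renumbering the $\xi_i$ and scaling them by one positive number, $\xi_i$ vanishes on the terms for $i\geq4$, and $(\xi_1,\xi_3)$ takes the values
\begin{equation}\label{eq:values}
a_1,a_2\mapsto(-u-v,1),\quad b\mapsto(v,1),\quad c_0\mapsto(v,-1),\quad c_1,c_2\mapsto(u,-1),
\end{equation}
where $0<u<1$, $0<v<1$ and $u+v>1$. The terms $a_j$, $b$, $c_j$ have colours $1$, $2$, $3$.

\begin{prop}\label{prop:hexad}
A reduced relation of length $n\geq5$ is a hexad.
\end{prop}

\begin{proof}
{\it Step 1: edges.} The sum of an edge is mural, so its ends have different colours $i$ and $j$. Each end has a positive coordinate with index outside $\{i,j\}$, and such coordinates stay positive in the sum. Therefore both ends have the same three non zero coordinates. By connectedness, we may assume that these are $\xi_1,\xi_2,\xi_3$ for all terms.

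Exactly one of $\xi_i,\xi_j$ vanishes on the sum, say $\xi_i$. We call the end of colour $i$ the {\it child} and the other the {\it parent}. The {\it label} of the edge is the pair formed by the colour and the size of the child.

\smallskip
{\it Step 2: hooks.} Let $\beta$ have coordinates $(p,q,-p-q)$, with $p,q>0$. An edge containing $\beta$ has one of the forms
$$
\begin{array}{llll}
{\rm P}:&(0,t,-t),\ \ q<t<p+q;\qquad&{\rm P}':&(t,0,-t),\ \ p<t<p+q;\\
{\rm Q}:&(-t,t,0),\ \ t>q;&{\rm Q}':&(t,-t,0),\ \ t>p.
\end{array}
$$
The sum $e+e'-\beta$ of a hook with edges $e,e'$ is mural. In the cases ${\rm PP}'$, ${\rm PQ}$, ${\rm PQ}'$, ${\rm QQ}$ and the symmetric ones, it would have two positive coordinates. So {\it the ends of a hook are either two children of the same colour or two parents of different colours}. In both cases the two edges have the same label, and the ends determine this label.

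No term $\beta$ has three pairwise orthogonal neighbours. Indeed, only two colours are available, so they would be children, with edges $e_k$ of the form ${\rm P}$, say. The three hooks being mural gives $t_k+t_l=p+q$, so each $t_k$ is $t=(p+q)/2$. The sum of the four terms would be a root with coordinates $(-2p,3t-2q,t)$, hence in $\Psi$.

\smallskip
{\it Step 3: extending a hook.} Let $\delta$ be another term having negative product with a hook $\gamma,\beta,\gamma'$. No proper subsum vanishes, so this product is $-1$ and the product of $\delta$ with each of the two edges is at least $-1$. Hence $(\delta,\gamma)$ and $(\delta,\gamma')$ are $\leq0$. By Step~2 they are not both zero. Up to exchanging $\gamma$ and $\gamma'$, the products of $\delta$ with $\gamma,\beta,\gamma'$ are therefore
\begin{equation}\label{eq:ext}
(0,0,-1)\qquad\text{or}\qquad(-1,1,-1).
\end{equation}
Then $\beta,\gamma',\delta$ or $\gamma,\delta,\gamma'$ is a hook. So the four terms split into two edges $\gamma\beta$ and $\gamma'\delta$, which have the label of the given hook and have product $-1$.

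\smallskip
{\it Step 4: there is one label.} We may assume that $(3,1)$ is a label. Consider disjoint edges and hooks with this label, covering as many terms as possible. If some term were not covered, an uncovered term would have negative product with one of them. We could then enlarge an edge to a hook, or a hook to two edges. So all terms are covered, and $\xi_3=\pm1$ on each.

For another label $(j,h)$, we would likewise have $\xi_j=\pm h$ on all terms, and $j\neq3$. A term of colour $3$ would give $h<1$, and a term of colour $j$ would give $h>1$. So all edges have label $(3,1)$. The terms are $n/2$ children, with $\xi_3=-1$, and $n/2$ parents, with $\xi_3=1$.

\smallskip
{\it Step 5: $n=6$.} Some hook has two children as ends. Otherwise the covering of Step~4 would consist of edges, by counting. Moreover, every child would have product $\geq0$ with every edge, and product $1$ with its own. The sum of the children would have positive product with the sum of all terms, which is zero.

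Extend such a hook as in Step~3, to edges $e_1=\gamma+\beta$ and $e_2=\gamma'+\delta$. Put $d=\xi_1-\xi_2$. Then $|d|<1$ on children, $|d|>1$ on parents, $d\neq0$ on edges, and $|d|=1$ on mural roots with $\xi_3=\pm1$. An edge which forms a hook with a child thus has $|d|<2$. This applies to $e_1$.

Suppose $n\geq8$. Some other term $\delta'$ has product $-1$ with $e_1+e_2$, and so with one $e_k$. Both $\delta'+e_k$ and $\delta'+e_1+e_2$ are mural, so the other edge has $|d|=2$. That edge must be $e_2$. Since $(e_1,e_2)=-1$, the edge $e_2$ forms a hook with $\gamma$ or $\beta$, necessarily with the parent $\beta$. Hence $|d(\beta)|=3$. But $|d(\beta)|\leq|d(e_1)|+|d(\gamma)|<3$. So $n=6$.

\smallskip
{\it Step 6: the shape.} Call $c_0,a_1,c_1$ the hook of Step~5. The other three terms add up to a root, so they form a hook $a_2,c_2,b$ whose ends are parents. Each end of one hook has product $-1$ with the other hook, so \eqref{eq:ext} applies to it. There are thus at least two edges between $\{c_0,c_1\}$ and $\{a_2,b\}$. With four, these four terms would add up to zero. With two, any two parents would be the ends of a hook, and the three parents would have different colours. So there are three, and we may assume that $c_0b$ is the missing one.

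Now \eqref{eq:ext} gives all the products, and they are those of \eqref{eq:hexad}. Both $a_j$ differ from $b$ in colour; say they have colour $1$. Each hook $c_0+a_j+c_k$ ($j,k=1,2$) is mural with $\xi_2>0$ and $\xi_3<0$, so $\xi_1$ vanishes on it. This gives \eqref{eq:values}. The inequalities on $u,v$ say that the terms lie in $\Psi$.
\end{proof}

\section{Girth six}\label{sec:six}

Assume now that $g=6$, and fix a hexad $H$ normalized by \eqref{eq:values}. It generates a subsystem $D$ of type $D_5$, with Weyl group $W_D$. By Lemma~\ref{lem:lift}, no sum of one to five elements of $\Psi$ is $\equiv0$.

We call $x=\xi_1(\gamma)$ the {\it abscissa} and $y=\xi_3(\gamma)$ the {\it level} of $\gamma$. We say that $\gamma$ is {\it flat} if $\xi_i(\gamma)=0$ for $i\geq4$. A flat root of level $y\neq0$ is mural if $x\in\{0,-y\}$. If $x$ is strictly between these values, it lies in $\Psi$ for $y<0$ and in $-\Psi$ for $y>0$. For the remaining $x$, the opposite holds.

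\subsection{Orbits}

An {\it orbit} will mean the $W_D$-orbit of a root which is neither in $D$ nor orthogonal to $D$. The products of such a root with $D$ lie in $\{0,\pm1\}$. So an orbit projects bijectively onto the set of weights of a vector or half-spin representation of $D_5$. The $\xi_i$ with $i\geq4$ are constant on it.

We name the elements by their projections, up to the exchanges $2\leftrightarrow3$ and $4\leftrightarrow5$, which belong to $W_L$. Write $[J]=\sum_{j\in J}\ep_j-\frac12\sum_{j=1}^5\ep_j$. By \eqref{eq:values}, each orbit or its negative is given by one of the following tables, for some $x$ and $t$. A row lists the abscissae at the level shown on the left.
$$
\begin{array}{c|lll}
t&\ep_1:\ x-u-v&\ep_2:\ x-v&\ep_4:\ x\\
t-1&-\ep_4:\ x-v&-\ep_2:\ x&-\ep_1:\ x+u
\end{array}
$$
$$
\begin{array}{c|lllll}
t+2&[1234]:\ x-u-v&[1245]:\ x-u&[2345]:\ x\\
t+1&[12]:\ x-u-v&[14]:\ x-u&[23]:\ x-v&[24]:\ x&[45]:\ x+v\\
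t&[\emptyset]:\ x
\end{array}
$$
A row with several entries is {\it long}. Its width is at least $u+v>1$, and the gaps between consecutive abscissae are less than $1$.

Draw an arrow $\omega\to\omega+h$ for $h\in H$ when both ends are in the orbit. The arrows are
\begin{gather*}
\ep_4\to-\ep_1\to\ep_2\to-\ep_2\to\ep_1\to-\ep_4\to\ep_4,\\
[24]\to[1234]\to[14],[23]\to[\emptyset]\to[12],[45]\to[1245]\to[24],\qquad [23]\to[2345]\to[45].
\end{gather*}
A path with $k$ arrows from $\Psi$ to $-\Psi$ gives a relation of length $k+2$. Hence
\begin{equation}\label{eq:path}
\text{a path from $\Psi$ to $-\Psi$ has at least four arrows.}
\end{equation}

Every orbit meets $\Psi\cup-\Psi$, since it has a long row of non zero level. We call it {\it positive} if it misses $-\Psi$, {\it negative} if it misses $\Psi$, and {\it mixed} otherwise. A root is {\it light} if it is a sum of one or two elements of $\Psi$, and {\it heavy} if not.

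\begin{lemma}\label{lem:pos}
Let $O$ be a positive orbit.
\begin{enumerate}
\item All elements of $O$ have a colour, and it is the same for all.
\item If the colour is $3$, an element of level $\geq-1$ can only be $-[\emptyset]$, and it lies in $\Psi$. Moreover, no arrow joins two mural elements.
\item A heavy element is flat and mural, of colour $1$ or $2$. It has level $1$, or level $0$ and abscissa in $(-1,1)$.
\item Let $\omega\in O$ have level $0$ and abscissa in $(-1,1)$. In colour $1$, both $\omega+a_1$ and $\omega^*=\omega-b-c_1-c_2$ lie in $\Psi$. In colour $2$, $\omega+b\in\Psi$.
\item In colour $1$, at most $3/10$ of the elements are heavy. In colour $2$, at least $4/10$ of them lie in $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each element has at most one negative coordinate. We may assume that $\xi_i\geq0$ on $O$ for $i\geq4$. At a level $y<0$, the abscissae then lie in $[0,-y]$; so a long row of negative level has level $<-1$. At a level $y\geq0$, each abscissa is $\geq0$ or $\leq-y$; so a row of level $\geq1$ lies entirely on one of these two sides.

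Suppose that the lowest level is negative. The second table with $-1\leq t<0$ is impossible: we would have $0\leq x\leq1$, and the top row would meet both sides. So the lowest level is $<-1$. Going up row by row, all levels are negative, and the colour is $3$.

Suppose that the lowest level is $\geq0$. All the other rows lie on the same side, because the two upper rows of a spin orbit share an abscissa. The abscissae of the lowest row are greater than the minimum of the next row, and at most its maximum plus $u$. So the colour is $2$ throughout or $1$ throughout.

(ii) We have just seen that only $\omega=-[\emptyset]$ can have level $\geq-1$. Since $\omega-b$ and $\omega-a_1$ lie in $O$, we get $\xi_1(\omega)>0$ and $\xi_2(\omega)>0$. Two mural elements differing by $h\in H$ would have values $(k,-k)$ and $(0,-k')$, with $k,k'>1$ and $k=|\xi_1(h)|$. This forces $h=a_j$ and $k'=u+v-1<1$, a contradiction.

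(iii) A heavy element $\omega$ and any predecessor $\omega-h$ are mural of the same colour. As $h$ has three non zero coordinates, both are flat, and their positive coordinates have different indices. By (ii), the colour is $1$ or $2$, so their levels are $0$ and $1$. If $\omega$ has level $0$, then $h=c_j$ and $\omega-h$ has abscissa $0$ or $-1$.

(iv) In colour $1$, the abscissae of level $1$ are $\leq-1$. The tables force $\omega$ to be $-\ep_1$. Then $\omega+a_1$ and $\omega^*$ are $\ep_2$ and $\ep_1$, with abscissae $<-1$. In colour $2$, the abscissae of level $1$ are $\geq0$. The tables force $\omega$ to be $-\ep_4$ or $-[2345]$. So $\omega+b$ is a root, with positive abscissa and level.

(v) In colour $1$, a heavy element is the element $-\ep_1$ of a vector orbit, or one of the at most two rightmost elements of level $1$. In colour $2$, take the upper row of a vector orbit, or the middle row of a spin orbit. All but its leftmost elements lie in $\Psi$. This gives at least $4$ elements out of $10$, or $8$ out of $16$.
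\end{proof}

\begin{lemma}\label{lem:mixed}
A mixed orbit contains a root of $\Phi_L$ whose projection is, up to sign, one of $\ep_2$, $\ep_4$, $[24]$, $[14]$, $[12]$, $[2345]$.
\end{lemma}

\begin{proof}
By \eqref{eq:path}, a shortest path from $\Psi$ to $-\Psi$ has three consecutive vertices which are mural or in $\Phi_L$. Two mural roots sharing a non zero coordinate of index $\geq4$ cannot differ by an element of $H$. So the orbit is flat. If it had no row of level $0$, then $\xi_1$ and $\xi_2$ would vanish alternately on these three vertices. One of them would vanish on a sum of two elements of $H$, which \eqref{eq:values} excludes. Changing the sign of the orbit if needed, we are in the first table with $t=1$, or in the second with $t\in\{-1,-2,0\}$.

In the first two cases the top row has level $1$. Its abscissae are $x$, $x-k$, $x-u-v$, with $k=v$ in the first table and $k=u$ in the second. Paths of two arrows join them cyclically in this order. Suppose that this row meets $-\Psi$. It is too wide to lie in $-\Psi$, so by \eqref{eq:path} an entry in $(-1,0)$ follows a mural one. This forces $x\in\{0,k\}$, and $\Phi_L$ contains $-\ep_2$, $-\ep_4$, $[24]$ or $[14]$. If the top row misses $-\Psi$, we are in the second table and $[\emptyset]\in-\Psi$. Then $[1234]$ is mural by \eqref{eq:path}. Its abscissa is not $-1$, as $[1245]\notin-\Psi$. So $x=u+v$ and $[12]\in\Phi_L$.

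Let $t=-2$. The middle row meets $\Psi$, for otherwise $x\leq-v$ or $x>2$, and the orbit would miss $\Psi$. If $[14]$ or $[23]$ is in $\Psi$, then \eqref{eq:path} puts the abscissae of both $[12]$ and $[45]$ in $[0,1]$, which is impossible. If $[12]\in\Psi$, then $[24]\in-\Psi$. If $[24]\in\Psi$, then $[\emptyset]\in\Psi$ and $[12]\in-\Psi$. Both contradict \eqref{eq:path}. So $[45]\in\Psi$, and $[24]$ is mural with $x<1$. Hence $x=0$ and $[2345]\in\Phi_L$.

Let $t=0$. The orbit is positive if $x\leq-2$ or $x\geq u+v$. The remaining values contradict \eqref{eq:path}:
$$
\begin{array}{c|cccc}
x\text{ in}&(-2,-1]&(-1,-v]&(-v,0]&(0,u+v)\\ \hline
\text{element of }\Psi&[23]&[12]&[45]&[45]\\
\text{element of }-\Psi&[2345]&[24]&[1245]&[1234]
\end{array}
$$
This exhausts the cases.
\end{proof}

Mixed orbits have integral levels, and on the other orbits the level does not change sign. In particular,
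\begin{equation}\label{eq:half}
\text{no orbit has both levels $1/2$ and $-1/2$.}
\end{equation}

Let $\Theta$ be the union of $D$ and of the mixed orbits. Subtract from each entry of the tables the root of $\Phi_L$ given by Lemma~\ref{lem:mixed}. We find that every element of $\Theta$ is congruent to an element of $D$, apart from the following classes and their negatives:
\begin{equation}\label{eq:list}
\begin{array}{c|l}
\text{root of }\Phi_L&\text{further classes in the orbit}\\ \hline
[14]&b'\ \text{ and }\ c_1-c_0\\
{[12]}&b''\ \text{ and }\ b''+c_0\\
{[2345]}&b''\ \text{ and }\ b''+a_1
\end{array}
\end{equation}
Here $b'\equiv b+c_1-c_0$ and $b''\equiv b-a_1-c_0$ have values $(u,1)$ and $(u+v,1)$. When they occur, they are roots of $\Psi$ of colour $2$.

\begin{lemma}\label{lem:A}
Let $A=W_La_1$. Any two distinct elements of $A$ have product $1$, and $W_L$ acts doubly transitively on $A$. Moreover, $A\subset\Theta$.
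\end{lemma}

\begin{proof}
No $\omega\in\Phi_L$ has product $1$ with both $a_1$ and $a_2$. This is clear for $\omega\in D$. Otherwise $\omega$ would be $\ep_1$, $[1234]$, $-[\emptyset]$ or $-[45]$ in a mixed orbit. But in the orbits of Lemma~\ref{lem:mixed}, the only other entry which can lie in $\Phi_L$ is $\pm[23]$.

Let $a'\in A\setminus\{a_2\}$ satisfy $(a',a_1)=1$. Taking $\omega=a_1-a'$, we get $(a',a_2)=1$. The reflection in $a_2-a'$ fixes $a_1$ and sends $a_2$ to $a'$. So $W_L$ is transitive on ordered pairs with product $1$, and two neighbours of an element of $A$ are neighbours of each other. Since $A$ is connected for this adjacency, the first two assertions follow. Finally $s_{a_1}a'\in\Phi_L$, so $a'\in\Theta$.
\end{proof}

\begin{lemma}\label{lem:cong}
Let $\omega$ belong to a positive orbit of colour $i$. No root congruent to $-\omega$ belongs to a positive orbit. If $i\neq2$, no root congruent to $\omega$ belongs to $\Theta$.
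\end{lemma}

\begin{proof}
Suppose that $\omega'\equiv-\omega$ belongs to a positive orbit. The two roots cannot both be light. By Lemma~\ref{lem:pos}(ii) and (iii), they have level $0$, abscissa in $(-1,1)$, and colours $1$ and $2$. If $\omega$ is the one of colour $1$, then $\omega^*+c_1+c_2+(\omega'+b)\equiv0$. This is a sum of four elements of $\Psi$, a contradiction.

Now suppose that $i\neq2$ and that $\omega$ is congruent to an element of $\Theta$. Then $\omega$ is flat, and we go through $D$ and the list \eqref{eq:list}.

Let $i=3$. At level $-1$, Lemma~\ref{lem:pos}(ii) shows that $\omega$ is $-[\emptyset]$ and lies in $\Psi$. So $\omega\equiv c_0$ or $c_2$, and $\omega+c_1\in\Psi$. This shortens $H$ to five terms. At level $-2$, $\omega$ is light and $\omega+b''+a_1\equiv0$, which is also impossible.

Let $i=1$. By Lemma~\ref{lem:A}, $\omega\not\equiv a_1$, so the level is $0$. If $-\omega\equiv b+c_1$ or $b''+c_0$, then $\omega$ is light by Lemma~\ref{lem:pos}(iii), a contradiction. In the other cases Lemma~\ref{lem:pos}(iv) applies, and we find four elements of $\Psi$ with sum $\equiv0$. If $\omega\equiv a_2+c_j$, take $\omega+a_1$ and the three remaining terms of $H$. If $\omega\equiv c_1-c_0$, take $\omega^*,c_0,c_2,b$. If $\omega\equiv c_0-c_1$, take $\omega^*,c_1,c_2,b'$.
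\end{proof}

\subsection{The subsystem containing all relations}

Let $W_0$ be the group generated by $W_L$ and $W_D$. The set $\Phi_0=W_0D$ is a single $W_0$-orbit. Its span $E_0$ is also the span of $W_LD$. Its roots are flat, with integral levels. It contains $\Theta$, because a root of $\Phi_L$ not orthogonal to $D$ is $W_0$-conjugate to a root of $D$.

\begin{prop}\label{prop:core}
\begin{enumerate}
\item In $\Psi\cap\Phi_0$, the roots of colour $1$ are those of $A$, and the roots of colour $3$ are congruent to $c_0$ or $c_1$.
\item Some $\bar\tau\in E_0^\perp$ is positive on $\Psi\setminus\Phi_0$. In particular, every relation lies in $\Phi_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Cc_i$ be the set of $W_L$-conjugates of elements of positive orbits of colour $i$. By Lemma~\ref{lem:cong}, a root of $\Cc_i\setminus\Theta$ is orthogonal to $D$ or lies in a positive orbit of colour $i$. Hence $\Cc_i\setminus\Phi_0$ is $W_0$-stable. For $i\neq2$, the set $\Cc_i$ misses $\Theta$, so it is itself $W_0$-stable. It then misses $\Phi_0$, which contains $D$.

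Any root not orthogonal to $E_0$ has a $W_L$-conjugate which is not orthogonal to $D$. For a root of $\Psi\cap\Phi_0$ of colour $1$ or $3$, this conjugate must lie in $\Theta$. Assertion (i) now follows from \eqref{eq:list} and Lemma~\ref{lem:lift}.

Let $\bar\xi_j$ be the average of $\xi_j$ over $W_0$, and let $\bar\Psi$ be the set attached to $\bar\xi$. The family $\bar\xi$ vanishes on $E_0$ and agrees with $\xi$ on $E_0^\perp$. A root outside $\Phi_0\cup E_0^\perp$ lies, up to sign, in some $\Cc_i\setminus\Phi_0$. On its $W_0$-orbit no $\xi_j$ changes sign, and none of $\xi_1,\xi_2,\xi_3$ vanishes identically. Therefore
$$
\bar\Psi=(\Psi\cap E_0^\perp)\cup\bigcup_i(\Cc_i\setminus\Phi_0)\ \supset\ \Psi\setminus\Phi_0.
$$
Moreover, the roots of $\bar\Psi$ keep their colours, so $g(\bar\xi)\geq3$, and the roots which are mural for $\bar\xi$ lie in $E_0^\perp$. It suffices to prove that $\bar\Psi$ has no relation: we can then take a vector positive on $\bar\Psi$ and average it over $W_0$. Consider a shortest relation in $\bar\Psi$.

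Suppose that its length is three, so that its colours are distinct. We find a $W_0$-conjugate with all terms light and one term in $\Psi$, which contradicts $g=6$. Each term has a conjugate in $\Psi$, and terms of colour other than $1,2$ are always light. So we may assume that there are terms $\beta_1,\beta_2$ of colours $1,2$, with $\beta_1\in\Psi$ and $\beta_2\notin\Psi$. Conjugating by $W_L$, we put $\beta_2$ in a positive orbit. The root $\beta_1$ is fixed by $W_D$ or lies in a positive orbit. By Lemma~\ref{lem:pos}(v), $w\beta_2\in\Psi$ for at least $4/10$ of the elements $w\in W_D$, while $w\beta_1$ is heavy for at most $3/10$ of them. So a suitable $w$ exists.

Suppose that the length is at least four. The edges are mural for $\bar\xi$, hence orthogonal to $E_0$. If some term is not orthogonal to $E_0$, we may assume that the terms project to $\pm\mu\neq0$ in the span of $D$. Here $(\mu,\mu)\geq1$. The sum of the ends of a hook has square length $4$ and projects to $\pm2\mu$, so it lies in $E_0$. These ends then have opposite $\bar\xi$-coordinates, which is impossible.

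The relation therefore lies in $\Psi\cap E_0^\perp$. So it is a hexad $H'$ orthogonal to $H$, and $g(\bar\xi)=6$. The rank is at least $10$, so $\Phi$ has type $D_m$, and $\ep_1+\ep_1'$ is a root. For $\bar\xi$ and $H'$, its orbit has levels $\pm1/2$. This contradicts \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:acyclic}
There is no relation in $(\Psi\setminus A)\cup\{a_1\}$.
\end{lemma}

\begin{proof}
Suppose that there is one. Split it into minimal nonempty subfamilies with sum $\equiv0$. One of these sums $\kappa$ satisfies $(\kappa,a_1)\leq0$. Write $\kappa$ as a shortest sum of roots $\omega_j\in\Phi_L$; their mutual products are $\geq0$. The roots of $\Phi_L$ not orthogonal to $a_1$ are the $\pm(a_1-a')$ with $a'\in A\setminus\{a_1\}$. By Lemma~\ref{lem:A}, $(a_1-a',a''-a_1)<0$ for any two such elements $a',a''$. Hence $(\omega_j,a_1)\leq0$ for all $j$, and the procedure of Lemma~\ref{lem:lift} never changes a term equal to $a_1$. It yields a relation in $(\Psi\setminus A)\cup\{a_1\}$ with no proper nonempty subsum $\equiv0$.

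Group terms whose sum lies in $\Psi$ until the relation is reduced. We obtain a hexad $H'\subset\Phi_0$, whose terms we mark with primes. By Proposition~\ref{prop:core}, the roots of $\Psi\cap\Phi_0$ of colour $3$ have size $1$, and the others have larger size. So the $c_j'$, which are the terms of least size, have colour $3$. The root $b'+c_1'$ of $H'$ has size $>1$, whereas terms of colours $1$ and $3$ add up to a vector of size $u$ or $v$. Therefore $a_1'$ and $a_2'$ have colour $1$, and lie in $A$.

The group of terms with sum $a_j'$ contains a term of negative abscissa, which is $a_1$. Its other terms have sum $\equiv0$, so there are none. Thus $a_1'=a_2'=a_1$, which is absurd.
\end{proof}

\section{The main theorems}\label{sec:main}

The root system $\Phi$ is again of any irreducible type.

\begin{prop}\label{prop:key}
Assume $5\leq g<\infty$. Then $g=6$, the type is $D_n$ with $n\geq5$, $E_n$ or $F_4$, and $\Phi_L$ contains two orthogonal roots. After renumbering the $\xi_i$, there exist $a\in\Psi$ with $p(a)=2$ and $\tau\in E$ such that:
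\begin{enumerate}
\item the roots orthogonal to $\tau$ are $\pm a$ and the roots of $\Phi_L$ orthogonal to $a$;
\item each $\gamma\in\Psi\setminus\{a\}$ satisfies $\tau(\gamma)>0$ or $\gamma-a\in\Phi_L$;
\item exactly one term of $\eta=(\xi_1,s_a\xi_2,\xi_3,\dots,\xi_s)$ is negative on $-a$, and on each root $\gamma$ with $\tau(\gamma)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it The simply laced case.} By Proposition~\ref{prop:hexad}, $g=6$ and $\Phi$ contains $D_5$. The roots $a_1-a_2$ and $c_1-c_2$ of $\Phi_L$ are orthogonal. Set $a=a_1$.

By Lemma~\ref{lem:acyclic}, some vector is positive on $(\Psi\setminus A)\cup\{a\}$. Add a positive multiple of $\xi_1$ to make it vanish on $a$. By Proposition~\ref{prop:core}(i), it stays positive on $(\Psi\cap\Phi_0)\setminus A$. Adding a large multiple of $\bar\tau$, we obtain $\tau$ with $\tau(a)=0$ and $\tau>0$ on $\Psi\setminus A$. Average $\tau$ over the stabilizer of $a$ in $W_L$, and add a small general combination of the $\xi_i+s_a\xi_i$. These two properties persist, and (ii) follows from Lemma~\ref{lem:A}.

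The roots listed in (i) are orthogonal to $\tau$. Conversely, if $\tau(\gamma)=0$, all coordinates of $\gamma+s_a\gamma$ vanish. If $(\gamma,a)=\pm1$, then $\gamma$ and $s_a\gamma$ have levels $\pm1/2$, against \eqref{eq:half}. This proves (i).

By double transitivity, each $a'\in A\setminus\{a\}$ lies with $a$ in a $W_L$-conjugate of $H$. Hence $\tau(a')<0$. We now check (iii). On $-a$, the signs of $\eta_1,\eta_2,\eta_3$ are $(+,+,-)$. Let $\tau(\gamma)>0$. If $\gamma\in-\Psi$, then $\gamma\in-A$ and $s_a\gamma\in\Phi_L$; the signs are $(+,0,-)$. If $\gamma\in\Phi_L$, then $s_a\gamma\in-A$; the signs are $(0,-,0)$. In these cases the other $\eta_i$ vanish.

Otherwise both $\gamma$ and $s_a\gamma$ have a colour, and we must show that both or neither have colour $2$. If not, they are $\gamma'$ of colour $2$ and $\gamma'+a$ of colour $1$ and level $\geq1$. By Lemma~\ref{lem:pos}(i), they do not lie in a positive orbit. If they lay in a negative one, their negatives would be two mural roots joined by an arrow in an orbit of colour $3$, against Lemma~\ref{lem:pos}(ii). So they lie in $\Theta$. By \eqref{eq:list}, $\gamma'+a\equiv a$, and $\gamma'$ has no colour, a contradiction.

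\smallskip
{\it The other types.} Write $\lieg$ as the fixed subalgebra of a diagram automorphism $\sigma$ of a simply laced algebra with root system $\hat\Phi$:
$$
B_n\subset D_{n+1},\qquad C_n\subset A_{2n-1},\qquad G_2\subset D_4,\qquad F_4\subset E_6.
$$
Then $E$ is the fixed space of $\sigma$. The orthogonal projection maps $\hat\Phi$ onto $\Phi$, and its fibres are the $\sigma$-orbits. The set $\hat\Psi$ attached to $\xi$ is the preimage of $\Psi$.

Relations in $\hat\Psi$ project to relations in $\Psi$. Conversely, order a shortest relation in $\Psi$ so that its proper partial sums are roots, by choosing each term with negative product with the preceding sum. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then $[\lieg_\alpha,\lieg_\beta]\neq0$. So each lift of $\alpha$ can be added to some lift of $\beta$ to give a root. The relation thus lifts term by term, and the two girths agree.

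Hence $g=6$ and $\hat\Phi\supset D_5$, which excludes $C_n$ and $G_2$. In type $B_n$, all the $\xi_i$ vanish on the last basis vector $e_{n+1}$ of $D_{n+1}$. The $\ep_j$ are signed basis vectors of level $1/2$, so the orbit of $\ep_1+e_{n+1}$ contradicts \eqref{eq:half}.

There remains $F_4$. Since $\sigma H$ is a relation, Proposition~\ref{prop:core} gives $\sigma A=A$. The elements of $A$ differ by roots, so they have distinct heights and are all fixed by $\sigma$. We may therefore average over $\sigma$ as well when constructing $\tau$. Assertions (i)--(iii) then pass to $\Phi$ by projection. So does the orthogonality of $c_1-c_2$ to the fixed root $a_1-a_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:girth}]
By Lemmas~\ref{lem:slice}, \ref{lem:short}, \ref{lem:coh} and Proposition~\ref{prop:key}, it remains to prove that $\CC[M]^L=\CC$ when $g=6$. Let $M^+$ be the sum of $\lieg_a$ and of the weight spaces of $M$ on which $\tau$ is positive. For small $\epsilon>0$, the vector $\tau+\epsilon a$ is positive on all weights of $M^+$. So invariants are constant on $M^+$. Every other weight $\gamma$ of $M$ satisfies $\gamma-a\in\Phi_L$ and has multiplicity $p(a)-1=1$. Hence the action map $L\times M^+\to M$ has surjective differential at $(1,e_a)$, where $e_a$ spans $\lieg_a$. It is dominant, and the invariants are constant on $M$.
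\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:types}]
By Theorem~\ref{th:girth} and Proposition~\ref{prop:key}, it suffices to give a family of girth six in types $D_n$ ($n\geq5$), $E_n$ and $F_4$. We can scale it to be integral, and add zero weights if $s>3$.

In types $D_n$ and $E_n$, put the example of Section~\ref{sec:example} on a subdiagram of type $D_5$. Choose a dominant $\theta$ vanishing exactly on the simple roots of this subdiagram, and add $(N\theta,N\theta,-2N\theta)$ with $N$ large. Then $\Psi$ consists of the six roots \eqref{eq:hexad} and of the roots with $\theta>0$. So $g=6$.

In type $F_4$, with Bourbaki's numbering, give the simple roots the coordinates $0$, $(-4,1,3)$, $(2,1,-3)$, $0$. The non zero pairs of coefficients of $\alpha_2,\alpha_3$ in the positive roots are
$$
(1,0),\ (0,1),\ (1,1),\ (2,2),\ (1,2),\ (2,4),\ (2,3),\ (3,4).
$$
The set $\Psi$ corresponds to $(1,0)$, $(0,1)$, $-(2,3)$ and $-(3,4)$, so $g\geq6$. Equality holds because $\alpha_2+(\alpha_1+\alpha_2)+\alpha_3+\alpha_3+(\alpha_3+\alpha_4)$ is a root.
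\end{proof}

For Theorem~\ref{th:main}, we need three known results. Let $\Omega_w$ be the class of the closure of $Bw_0wB/B$, where $w_0$ is the longest element of $W$.
\begin{itemize}
\item[(a)] If $w_1,w_2,w_3$ satisfy \eqref{eq:part}, then $\Omega_{w_1}\Omega_{w_2}\Omega_{w_3}=[{\rm pt}]$ (\cite[Theorem~1]{FR}).
\item[(b)] Suppose that \eqref{eq:part} holds, that this product is $[{\rm pt}]$, and that $\alpha\in\Phi_{w_3}$ is simple. Then the condition $\sum w_i^{-1}\lambda_i\in\QQ\alpha$ defines a regular face of $\lr(G)$ of dimension $2r+1$. This is a case of \cite[Theorem~D]{Re1}; see its formulation in \cite[Section~2]{Ro}, with $I=\{\alpha\}$ and $w=w_0w_3$.
\item[(c)] On a regular face of dimension $2r+k$, the multiplicities equal tensor product multiplicities for a semisimple group of rank $k$ (\cite{Ro,Re3}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (i). If $g=\infty$, then (iii) holds with trivial $t_i$. Otherwise $g=6$. By Proposition~\ref{prop:key}, Lemma~\ref{lem:chambers} applies to $\eta$ and $\tau-\epsilon a$, for small $\epsilon>0$. The positive system $w^{-1}\Phi^+$ that it provides contains $-a$. If $-a$ were a sum of two roots of this system, both would be orthogonal to $\tau$, hence to $a$, which is absurd. So $\alpha=-wa$ is simple, and $\sum w\xi_i=0$ reads
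$$
w_1^{-1}\lambda_1+s_\alpha w_2^{-1}\lambda_2+w_3^{-1}\lambda_3=0.
$$
This proves (iii).

Assume (iii). Then $\sum w_i^{-1}\lambda_i\in\QQ\alpha$ for some simple root $\alpha$. Permuting the factors, we may assume $\alpha\in\Phi_{w_3}$. Assertion (ii) follows from (a) and (b).

Assume (ii). By (c) and the Clebsch--Gordan rule, every multiple of the point has multiplicity at most one. The Kumar--Mathieu theorem gives equality, which is (i).
\end{proof}

\end{document}
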